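\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Rounding for Two-Resource Generalized Assignment and a
$(d+3)/2$-Approximation for Multi-Resource User Association}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how to turn a fractional association of users with base
stations (BSs) into an integral one when every BS has $d$ limited resources.
This is the rounding problem behind multi-resource generalized assignment and
vector scheduling on unrelated machines. For one resource, the theorem of Shmoys
and Tardos preserves the cost and raises each load by at most one largest
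demand, which is optimal. Its standard extension to $d$ resources loses $d$
largest demands. We first show that two load constraints can be merged into a
single constraint at a controlled price. This leads to a deterministic
polynomial-time rounding that preserves the cost and loses only $(d+1)/2$
largest demands. More generally, the losses of the $d$ resources can be
prescribed freely, provided that any $j$ of them add up to at least $j(j+1)/2$.
We then prove that this condition is also necessary for two resources, which
settles that case: the optimal common loss is exactly $3/2$. As a consequence,
the approximation ratio $d+1$ for minimizing the largest load improves to
$(d+3)/2$. For two resources the ratio drops from $3$ to $5/2$, and this equals
the integrality gap of the assignment relaxation when a user may have several
service modes at a BS.
\end{abstract}

\section{Introduction} \label{Sec:Intro}

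A base station (BS) can run out of several things. Every user that it accepts
occupies a part of its time-frequency grid, its transmit power, and its
backhaul link, and the amounts depend on both the user and the BS. A user at the
cell edge may need much air time and little backhaul, while the opposite holds
for a nearby user with a high data rate. An association rule should keep all of
these loads under control at once.

A common way to handle the combinatorial nature of user association is to let
each user be split among the BSs, solve the resulting convex problem, and then
round the solution \cite{Ye2013,Bejerano2007}. The quality of this approach is
decided by the overload that the rounding creates. With machines and jobs in
place of BSs and users, the same model is known as the multi-resource
generalized assignment problem \cite{Gavish1991}. Its min-max version is vector
scheduling \cite{Chekuri2004} on unrelated machines.

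The case of a single resource is classical. Lenstra, Shmoys, and Tardos
\cite{Lenstra1990} showed that a fractional assignment can be rounded so that
each load grows by at most the largest demand on that machine. This gives a
$2$-approximation for the largest load. Shmoys and Tardos \cite{Shmoys1993}
obtained the same bound without increasing a linear cost. No smaller overload
can be guaranteed, since a job that is spread thinly over many machines must end
up on one of them.

With $d$ resources, the counting arguments of Beck and Fiala \cite{Beck1981} and
Karp \emph{et al.} \cite{Karp1987}, now known as iterative relaxation
\cite{Lau2011}, give an overload of $d$ largest demands. The corresponding
approximation ratio is $d+1$; see \cite{Azar2005} and the discussion in
\cite{Harris2019}. A factor of three also appears in \cite{Bejerano2007} for
weighted users that share a radio channel and a backhaul link. If the
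constraints of a machine are released one at a time, the resources instead get
the unequal overloads $1,2,\ldots,d$. G\"olz and Yaghoubizade \cite{Golz2025}
use this refinement for the covering counterpart that arises in fair division.
The resource that is released first still loses $d$.

Better bounds are available in other regimes. Harris and Srinivasan
\cite{Harris2019} achieve the ratio $\mathcal{O}(\log d/\log\log d)$, which is
close to the hardness bound in \cite{Sandeep2021}, and discrepancy methods
\cite{Banaszczyk1998,Bansal2025} give additive errors that are sublinear in $d$.
These are asymptotic results that are aimed at large $d$. For small $d$,
improvements have relied on special structure, such as a constant number of
machine types \cite{Bonifaci2012}, a second resource that only counts the jobs
\cite{Saha2018}, or binary demands with integer capacities \cite{Kiraly2012}. To
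the best of our knowledge, the optimal overload for general demands has not been
determined for any $d\geq 2$, and no ratio below $3$ was known for two
resources.

In this paper we determine the optimal overload for two resources and improve
the bound $d$ for every $d\geq2$. The contributions are the following:
\begin{itemize}
\item We show that two load constraints of a BS can be replaced by a single
constraint, whose coefficients are their entrywise minimum, at the point where
iterative relaxation would have to give up one of them.
\item We obtain a cost-preserving polynomial-time rounding in which resource $r$
is overloaded by at most $\Delta_r$ largest demands. The vector
$(\Delta_1,\ldots,\Delta_d)$ can be any convex combination of the permutations
of $(1,\ldots,d)$. In particular, all entries can equal $(d+1)/2$.
\item We prove a matching converse for two resources. A pair
$(\Delta_1,\Delta_2)$ can be guaranteed if and only if
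$\Delta_1,\Delta_2\geq1$ and $\Delta_1+\Delta_2\geq3$.
\item We derive a $(d+3)/2$-approximation for vector scheduling on unrelated
machines. For $d=2$, the resulting ratio $5/2$ is the exact integrality gap of
the assignment relaxation when several service modes are allowed.
\end{itemize}

Section~\ref{Sec:Model} introduces the model and defines the rounding problem.
The merging technique and the rounding algorithm are developed in
Section~\ref{Sec:Rounding}, and the converse results are given in
Section~\ref{Sec:Converse}. Section~\ref{Sec:MinMax} treats the min-max load
problem. Numerical examples follow in Section~\ref{Sec:Examples}, and
Section~\ref{Sec:Conclusion} concludes the paper.

\textit{Notations:} Vectors are written in bold face and $(\cdot)^T$ is the
transpose. The all-ones vector is $\mathbf{1}$ and the $r$th unit vector is
$\mathbf{e}_r$. The minimum of two vectors is taken entry by entry, and
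$|\mathcal{S}|$ is the number of elements of a set $\mathcal{S}$.

\section{System Model and Problem Formulation} \label{Sec:Model}

We consider a network with $L$ BSs and $K$ users, where each BS has $d$
resources. The possible ways of serving the users form a finite set
$\mathcal{E}$ of \emph{options}. Option $e$ serves user $k(e)$ from BS $l(e)$.
It has a cost $c_e\in\mathbb{R}$ and places a demand $a_{e,r}\geq0$ on resource
$r$ of that BS, for $r=1,\ldots,d$. The demands are arbitrary constants. In a
cellular network, this corresponds to dimensioning each link for a fixed
interference level.

A user may have several options at the same BS, for example one that saves
bandwidth and one that saves power. We refer to them as \emph{modes}. The
network is \emph{single-mode} if every user has at most one option per BS, which
is the usual setting of unrelated machines.

\subsection{Fractional and Integral Associations}

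A \emph{fractional association} is a vector $\mathbf{x}\in[0,1]^{\mathcal{E}}$
that satisfies
\begin{equation} \label{eq:Assign}
\sum_{e:\,k(e)=k} x_e = 1, \quad k=1,\ldots,K.
\end{equation}
It is \emph{integral} if all entries are $0$ or $1$. The load on resource $r$ of
BS $l$ is
\begin{equation}
\Lambda_{l,r}(\mathbf{x}) = \sum_{e:\,l(e)=l} a_{e,r}x_e .
\end{equation}
Given capacities $C_{l,r}>0$, the multi-resource generalized assignment problem
asks for an integral solution to
\begin{equation} \label{eq:GAP}
\begin{aligned}
& \underset{\mathbf{x}\in[0,1]^{\mathcal{E}}}{\textrm{minimize}}
& & \mathbf{c}^T\mathbf{x} \\
& \textrm{subject to}
& & \Lambda_{l,r}(\mathbf{x})\leq C_{l,r}, \;\forall l,r, \;
\textrm{ and \eqref{eq:Assign}}.
\end{aligned}
\end{equation}
It is NP-hard to decide whether an integral feasible point exists, even for
$d=1$. When the users may be split, \eqref{eq:GAP} is a linear program.

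\subsection{Achievable Overloads}

For a given fractional association $\mathbf{x}$, let
\begin{equation}
m_{l,r} = \max\{a_{e,r} : l(e)=l,\ x_e>0\}
\end{equation}
be the largest demand that it uses on resource $r$ of BS $l$, where an empty
maximum is zero. We call $\pmb{\Delta}=(\Delta_1,\ldots,\Delta_d)$
\emph{achievable} if, for every network and every fractional association
$\mathbf{x}$, there is an integral association $\hat{\mathbf{x}}$ with
\begin{equation} \label{eq:Target}
\Lambda_{l,r}(\hat{\mathbf{x}}) \leq \Lambda_{l,r}(\mathbf{x}) + \Delta_r m_{l,r},
\quad \forall l,r.
\end{equation}
For $d=1$, the achievable values are exactly $\Delta_1\geq1$
\cite{Lenstra1990,Shmoys1993}. Our results for several resources are stated in
terms of the region
\begin{equation} \label{eq:Region}
\mathcal{D}_d = \Big\{ \pmb{\Delta}\in\mathbb{R}^d :
\sum_{r\in\mathcal{S}}\Delta_r \geq \frac{|\mathcal{S}|(|\mathcal{S}|+1)}{2},\
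\forall \mathcal{S} \Big\},
\end{equation}
where $\mathcal{S}$ runs over the subsets of $\{1,\ldots,d\}$. This region is
convex and contains every permutation of $(1,\ldots,d)$. Hence, it also contains
their average $\frac{d+1}{2}\mathbf{1}$.

\begin{remark}
The achievable set is not convex for any obvious reason. Alternating between two
roundings with overloads $(1,2)$ and $(2,1)$ gives $(3/2,3/2)$ on the average,
but \eqref{eq:Target} requires a single association that meets all the bounds.
\end{remark}

\section{Rounding by Constraint Merging} \label{Sec:Rounding}

This section shows that every point of $\mathcal{D}_d$ is achievable. We first
describe the merging operation and then build the algorithm around it.

\subsection{Merging Two Load Constraints}

The algorithm maintains a fractional association $\mathbf{y}$, which starts at
$\mathbf{x}$. Let $\mathcal{F}=\{e:0<y_e<1\}$ be the set of undecided options
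and let $\mathcal{F}_l$ contain those that belong to BS $l$. A \emph{guard} at
BS $l$ is a pair $(\mathbf{b},\delta)$ of a coefficient vector
$\mathbf{b}\in[0,1]^{\mathcal{F}_l}$ and an \emph{allowance}
$\delta\in\mathbb{R}$. A vector $\mathbf{u}\in[0,1]^{\mathcal{E}}$
\emph{respects} the guard if
\begin{equation} \label{eq:Guard}
\sum_{e\in\mathcal{F}_l} b_e(u_e-y_e)\leq\delta .
\end{equation}
The left-hand side is at most
\begin{equation}
h_l(\mathbf{b}) = \sum_{e\in\mathcal{F}_l} b_e(1-y_e),
\end{equation}
so a guard with $h_l(\mathbf{b})\leq\delta$ is always respected. We call such a
guard \emph{redundant}. We also write $Z_l=h_l(\mathbf{1})$.

If $Z_l$ is small and two guards are both non-redundant, then both must have
large coefficients on many of the same options. The following lemma uses this
overlap.

\begin{lemma} \label{Lemma:Merge}
Let $(\mathbf{b}',\delta')$ and $(\mathbf{b}'',\delta'')$ be non-redundant
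guards at BS $l$ and suppose that $Z_l\leq q$. Every
$\mathbf{u}\in[0,1]^{\mathcal{E}}$ that respects the merged guard
\begin{equation} \label{eq:Merged}
\big(\min\{\mathbf{b}',\mathbf{b}''\},\ \delta'+\delta''-q\big)
\end{equation}
also respects $(\mathbf{b}',\delta')$ and $(\mathbf{b}'',\delta'')$.
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Lemmas}.
\end{proof}

The lemma will be applied with $q$ equal to the number of guards at the BS. A
merge removes one guard and uses up $q$ units of allowance. This is the amount
by which the total allowance required in $\mathcal{D}_q$ exceeds the one
required in $\mathcal{D}_{q-1}$. The other inequalities in \eqref{eq:Region} are
also preserved if the right pair is merged.

\begin{lemma} \label{Lemma:Region}
Let $q\geq2$ and $(\delta_1,\ldots,\delta_q)\in\mathcal{D}_q$ with
$\delta_1\leq\cdots\leq\delta_q$. Then
\begin{equation}
(\delta_1,\ldots,\delta_{q-2},\ \delta_{q-1}+\delta_q-q)\in\mathcal{D}_{q-1}.
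\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Lemmas}.
\end{proof}

\subsection{Rounding Algorithm}

Each BS starts with one guard per resource. We say that
$\mathbf{v}\in\mathbb{R}^{\mathcal{E}}$ is a \emph{free direction} if it is
non-zero, vanishes outside $\mathcal{F}$, and satisfies
\begin{equation} \label{eq:Free}
\sum_{e:\,k(e)=k} v_e=0, \qquad \sum_{e\in\mathcal{F}_l} b_ev_e=0
\end{equation}
for every user $k$ and for every guard $(\mathbf{b},\delta)$ at every BS $l$.
Algorithm~\ref{Alg:Round} moves along free directions as long as it can. When it
cannot, a dimension count identifies a BS at which a guard can be deleted or two
guards can be merged. The moves, the count, and the deletions are standard in
iterative relaxation \cite{Beck1981,Karp1987,Lau2011}. The merge is the new
step.

\begin{algorithm}[t]
\caption{Rounding by constraint merging}
\label{Alg:Round}
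\textbf{Input:} Fractional association $\mathbf{x}$ and
$\pmb{\Delta}\in\mathcal{D}_d$.
\begin{algorithmic}[1]
\State Set $\mathbf{y}=\mathbf{x}$.
\State For all $l,r$, give BS $l$ a guard with allowance $\Delta_r$ and
coefficients $a_{e,r}/m_{l,r}$ (zero if $m_{l,r}=0$).
\While{$\mathcal{F}\neq\emptyset$}
\If{there is a free direction $\mathbf{v}$}
\State Choose its sign so that $\mathbf{c}^T\mathbf{v}\leq0$.
\State \emph{Move:} replace $\mathbf{y}$ by $\mathbf{y}+t\mathbf{v}$, with the
largest $t$ that keeps it in $[0,1]^{\mathcal{E}}$. Restrict all guards to the
new set $\mathcal{F}$.
\Else
\State Pick a BS $l$ whose number of guards $q_l$ satisfies $q_l\geq1$ and
$Z_l\leq q_l$. \label{Line:Pick}
\If{BS $l$ has a redundant guard}
\State \emph{Delete} that guard.
\Else
\State \emph{Merge:} replace the two guards of BS $l$ that have the largest
allowances by \eqref{eq:Merged}, with $q=q_l$.
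\EndIf
\EndIf
\EndWhile
\end{algorithmic}
\textbf{Output:} $\hat{\mathbf{x}}=\mathbf{y}$.
\end{algorithm}

\begin{theorem} \label{Theorem:Round}
For every fractional association $\mathbf{x}$ and every
$\pmb{\Delta}\in\mathcal{D}_d$, Algorithm~\ref{Alg:Round} returns an integral
association $\hat{\mathbf{x}}$ that uses only options with $x_e>0$, satisfies
\eqref{eq:Target}, and has
$\mathbf{c}^T\hat{\mathbf{x}}\leq\mathbf{c}^T\mathbf{x}$. It stops after at most
$|\mathcal{E}|+Ld$ iterations and can be implemented in polynomial time for
rational input.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Round}.
\end{proof}

The guarantee does not depend on the number of users or BSs, and the main work
in an iteration is one Gaussian elimination. The choice of $\pmb{\Delta}$ lets
the operator protect a scarce resource at the expense of a plentiful one. When
applied to \eqref{eq:GAP}, the theorem gives the following multi-resource
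version of the result in \cite{Shmoys1993}.

\begin{corollary} \label{Cor:GAP}
Suppose that \eqref{eq:GAP} has an integral feasible point. In polynomial time,
one can find an integral association whose cost is at most the integral optimum
and whose loads satisfy
\begin{equation}
\Lambda_{l,r}(\hat{\mathbf{x}}) \leq C_{l,r}+\frac{d+1}{2}m_{l,r}
\leq \frac{d+3}{2}C_{l,r}, \quad \forall l,r,
\end{equation}
where $m_{l,r}\leq C_{l,r}$ refers to the fractional solution that is rounded.
\end{corollary}
\begin{proof}
Remove every option with $a_{e,r}>C_{l(e),r}$ for some $r$, since no integral
feasible point uses it. Solve the linear program \eqref{eq:GAP} and apply
Theorem~\ref{Theorem:Round} with $\pmb{\Delta}=\frac{d+1}{2}\mathbf{1}$.
\end{proof}

Because the costs may have any sign, the theorem also shows that a fractional
association can be realized exactly by time sharing, with bounded overload at
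every instant.

\begin{corollary} \label{Cor:Sharing}
For every $\pmb{\Delta}\in\mathcal{D}_d$, each fractional association
$\mathbf{x}$ is a convex combination of integral associations that satisfy
\eqref{eq:Target}.
\end{corollary}
\begin{proof}
Otherwise, a separating hyperplane gives a cost vector under which all of these
finitely many associations cost more than $\mathbf{x}$. This contradicts
Theorem~\ref{Theorem:Round}.
\end{proof}

\section{Optimal Overload Region} \label{Sec:Converse}

We now show that Algorithm~\ref{Alg:Round} cannot be improved for two resources,
even by a method that ignores the cost and has unlimited running time.

\begin{theorem} \label{Theorem:Two}
For $d=2$, a pair $(\Delta_1,\Delta_2)$ is achievable if and only if
\begin{equation} \label{eq:TwoRegion}
\Delta_1\geq1, \quad \Delta_2\geq1, \quad \Delta_1+\Delta_2\geq3.
\end{equation}
The conditions are necessary already for single-mode networks with demands in
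$\{0,1\}$. In particular, the smallest achievable common overload is $3/2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Two}.
\end{proof}

The construction explains where the constant comes from. As in the
single-resource case, a thinly spread user brings an excess of almost one unit
to some BS. If this user consumes both resources, it pushes out two other users,
one per resource. They arrive together at the next BS and push out two more. In
the limit, an excess $s$ at one BS becomes $2s+2-\Delta_1-\Delta_2$ at the next.
Starting from $s=1$, this sequence grows precisely when $\Delta_1+\Delta_2<3$.

For more than two resources, Theorem~\ref{Theorem:Two} shows that the
inequalities in \eqref{eq:Region} with $|\mathcal{S}|\leq2$ are necessary. The
corner points of $\mathcal{D}_d$ are also optimal, in the following sense.

\begin{proposition} \label{Prop:Corner}
Let $1\leq j\leq d$. If $\Delta_r\leq r$ for all $r<j$ and $\Delta_j<j$, then
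$\pmb{\Delta}$ is not achievable. Hence, no entry of $(1,2,\ldots,d)$ can be
decreased while the others are kept fixed.
\end{proposition}
\begin{proof}
See Appendix~\ref{App:Corner}. The network uses two modes per user.
\end{proof}

The worst overload $d$ of the classical rounding can therefore only be reduced
by giving up something on another resource, and merging carries out this trade.
We do not claim that all boundary points of $\mathcal{D}_d$ are optimal when
$d\geq3$.

\section{Min-Max Load Optimization} \label{Sec:MinMax}

When the capacities cannot be met, or when no cost is specified, it is natural
to minimize the largest relative load:
\begin{equation} \label{eq:MinMax}
T_{\mathrm{opt}} = \min_{\hat{\mathbf{x}}\textrm{ integral}} \; \max_{l,r} \;
\frac{\Lambda_{l,r}(\hat{\mathbf{x}})}{C_{l,r}}.
\end{equation}
For single-mode networks, this is $d$-dimensional vector scheduling on unrelated
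machines. If all demands are proportional to a common service rate, then
$1/T_{\mathrm{opt}}$ is the largest factor by which that rate can be scaled, so
\eqref{eq:MinMax} is also a max-min fairness problem.

Let $\pi_e=\max_r a_{e,r}/C_{l(e),r}$. Following \cite{Lenstra1990}, the
\emph{assignment relaxation} at level $T$ asks for a fractional association with
\begin{equation} \label{eq:Relax}
\Lambda_{l,r}(\mathbf{x})\leq TC_{l,r}, \;\forall l,r, \qquad
x_e=0 \textrm{ if } \pi_e>T.
\end{equation}
Let $T^\star$ be the smallest level at which \eqref{eq:Relax} is feasible. An
optimal solution to \eqref{eq:MinMax} is feasible at level $T_{\mathrm{opt}}$,
so $T^\star\leq T_{\mathrm{opt}}$. The \emph{integrality gap} is the supremum of
$T_{\mathrm{opt}}/T^\star$ over all networks with $T^\star>0$.

\begin{theorem} \label{Theorem:MinMax}
An integral association with largest relative load at most
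$\frac{d+3}{2}T^\star$ can be found in polynomial time. For $d=2$, the
integrality gap is exactly $5/2$. Its restriction to single-mode networks lies
between $7/3$ and $5/2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:MinMax}.
\end{proof}

The ratio $(d+3)/2$ coincides with that of \cite{Lenstra1990} for $d=1$ and is
below $d+1$ for every $d\geq2$. For sufficiently large $d$, the ratio in
\cite{Harris2019} is smaller.

\section{Numerical Examples} \label{Sec:Examples}

Table~\ref{Table:Bounds} compares the new guarantees with those of standard
iterative relaxation for a few resources per BS. With two resources, the
guaranteed fraction of the max-min service rate rises from $1/3$ to $2/5$. With
three, it rises from $1/4$ to $1/3$.

\begin{table}[t]
\centering
\caption{Common overload and approximation ratio}
\label{Table:Bounds}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Number of resources $d$ & 1 & 2 & 3 & 4 & 5 \\ \hline
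Overload, standard & 1 & 2 & 3 & 4 & 5 \\
Overload, Theorem~\ref{Theorem:Round} & 1 & 1.5 & 2 & 2.5 & 3 \\ \hline
Ratio, standard & 2 & 3 & 4 & 5 & 6 \\
Ratio, Theorem~\ref{Theorem:MinMax} & 2 & 2.5 & 3 & 3.5 & 4 \\ \hline
\end{tabular}
\end{table}

To illustrate a merge, let $\pmb{\Delta}=(1.5,1.5)$ and consider a BS with two
undecided options. Their demands are $(1,0.8)$ and $(0.8,1)$, and both have
$y_e=0.1$. Then $Z_l=1.8\leq2$ and both guards have $h_l=1.62>1.5$, so neither
can be deleted. The merged guard has coefficients $(0.8,0.8)$ and allowance $1$.
It admits at most one of the two options, which protects both resources.

Table~\ref{Table:Chain} evaluates the construction of Appendix~\ref{App:Two} for
$\pmb{\Delta}=(1.4,1.4)$, with $\epsilon=0.05$ and $N=20$. A user that stays at
one of the first four BSs of the selected chain causes an overload of $1.45$. If
all of them move on, the fifth BS is overloaded by $1.7$.

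\begin{table}[t]
\centering
\caption{A chain that rules out the overload $(1.4,1.4)$}
\label{Table:Chain}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Position $t$ & 1 & 2 & 3 & 4 & 5 \\ \hline
Incoming excess $s_t$ & 0.95 & 1.00 & 1.10 & 1.30 & 1.70 \\
Fraction $p_{t,1}=p_{t,2}$ & 0.50 & 0.55 & 0.65 & 0.85 & -- \\ \hline
\end{tabular}
\end{table}

\section{Conclusion} \label{Sec:Conclusion}

This paper determined how much overload is unavoidable when a fractional
assignment with two resources per BS is rounded. The achievable pairs are those
with both entries at least $1$ and sum at least $3$, and all of them are attained
in polynomial time without increasing the cost. The underlying merging step works
for any number of resources. It reduces the common overload from $d$ to
$(d+1)/2$ and the approximation ratio for the largest load from $d+1$ to
$(d+3)/2$.

Three questions are left open: the exact achievable region for $d\geq3$, the
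exact integrality gap for single-mode networks with two resources, and the best
ratio that can be obtained by other means than rounding the assignment
relaxation.

\appendix

\subsection{Proof of Lemmas~\ref{Lemma:Merge} and~\ref{Lemma:Region}}
\label{App:Lemmas}

We begin with Lemma~\ref{Lemma:Merge}. Let
$\mathbf{b}=\min\{\mathbf{b}',\mathbf{b}''\}$ and $\delta=\delta'+\delta''-q$.
Since $b'_e,b''_e\leq1$, every $e\in\mathcal{F}_l$ satisfies
\begin{equation} \label{eq:Diff}
0\leq b'_e-b_e=\max\{b'_e-b''_e,0\}\leq1-b''_e .
\end{equation}
With all sums taken over $\mathcal{F}_l$, we obtain
\begin{equation}
\begin{split}
&\sum_e b'_e(u_e-y_e) \\
&\quad= \sum_e b_e(u_e-y_e)+\sum_e (b'_e-b_e)(u_e-y_e) \\
&\quad\stackrel{(a)}{\leq} \delta+\sum_e(1-b''_e)(1-y_e) \\
&\quad= \delta+Z_l-h_l(\mathbf{b}'')
\stackrel{(b)}{\leq} \delta+q-\delta''=\delta'.
\end{split}
\end{equation}
Here, $(a)$ uses that $\mathbf{u}$ respects the merged guard, together with
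$u_e\leq1$ and \eqref{eq:Diff}. Step $(b)$ uses $Z_l\leq q$ and
$h_l(\mathbf{b}'')>\delta''$. The bound for $(\mathbf{b}'',\delta'')$ follows by
exchanging the roles of the two guards.

We turn to Lemma~\ref{Lemma:Region}. The inequalities of $\mathcal{D}_{q-1}$
that do not involve the new entry are inherited from $\mathcal{D}_q$. For the
others, let $\mathcal{S}\subseteq\{1,\ldots,q-2\}$ have $j$ elements. We need to
prove that
\begin{equation} \label{eq:Need}
\sigma := \delta_{q-1}+\delta_q+\sum_{r\in\mathcal{S}}\delta_r
\geq q+\frac{(j+1)(j+2)}{2}.
\end{equation}
If $2\delta_{q-1}\geq q+j+1$, then $\delta_q\geq\delta_{q-1}$ and the inequality
for $\mathcal{S}$ give $\sigma\geq q+j+1+j(j+1)/2$, which is \eqref{eq:Need}.

Otherwise, each of the $q-2-j$ entries that do not appear in $\sigma$ is at most
$\delta_{q-1}<(q+j+1)/2$. Their sum is then at most
\begin{equation}
(q-2-j)\frac{q+j+1}{2}=\sum_{i=j+2}^{q-1} i .
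\end{equation}
All $q$ entries add up to at least $\sum_{i=1}^q i$. Subtracting gives
$\sigma\geq q+\sum_{i=1}^{j+1}i$, which is again \eqref{eq:Need}.

\subsection{Proof of Theorem~\ref{Theorem:Round}} \label{App:Round}

We show that the following properties hold before and after every iteration.
\begin{itemize}
\item[(P1)] The vector $\mathbf{y}$ is a fractional association with
$\mathbf{c}^T\mathbf{y}\leq\mathbf{c}^T\mathbf{x}$, and $y_e=0$ whenever
$x_e=0$.
\item[(P2)] At every BS with $q_l\geq1$ guards, the vector of allowances belongs
to $\mathcal{D}_{q_l}$. In particular, every allowance is at least $1$.
\item[(P3)] If an integral association $\mathbf{u}$ equals $\mathbf{y}$ outside
$\mathcal{F}$ and respects all guards, then \eqref{eq:Target} holds with
$\hat{\mathbf{x}}=\mathbf{u}$.
\end{itemize}

\emph{Initialization.} The initial coefficients lie in $[0,1]$, because every
undecided option has $x_e>0$. Properties (P1) and (P2) are immediate. If
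$\mathbf{u}$ equals $\mathbf{x}$ outside $\mathcal{F}$, then
\begin{equation}
\Lambda_{l,r}(\mathbf{u})-\Lambda_{l,r}(\mathbf{x})
= m_{l,r}\sum_{e\in\mathcal{F}_l}b_e(u_e-x_e),
\end{equation}
where $\mathbf{b}$ belongs to the guard of resource $r$ at BS $l$. This gives
(P3).

\emph{Move.} A free direction is non-zero and supported on entries that lie
strictly between $0$ and $1$. The step $t$ is therefore positive and finite, and
$\mathbf{y}'=\mathbf{y}+t\mathbf{v}$ has a set of undecided options
$\mathcal{F}'\subsetneq\mathcal{F}$. Property (P1) follows from \eqref{eq:Free}
and $\mathbf{c}^T\mathbf{v}\leq0$, and (P2) is unaffected. Suppose that
$\mathbf{u}$ equals $\mathbf{y}'$ outside $\mathcal{F}'$. Then it equals
$\mathbf{y}$ outside $\mathcal{F}$, and \eqref{eq:Free} shows that every guard
satisfies
\begin{equation}
\begin{split}
\sum_{e\in\mathcal{F}_l}b_e(u_e-y_e)
&=\sum_{e\in\mathcal{F}_l}b_e(u_e-y'_e) \\
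&=\sum_{e\in\mathcal{F}'_l}b_e(u_e-y'_e).
\end{split}
\end{equation}
Thus, if $\mathbf{u}$ respects the guards after the move, it also respects them
before the move, and (P3) is preserved.

\emph{Choice of the BS.} Suppose that $\mathcal{F}\neq\emptyset$ and that there
is no free direction. Let $K_{\mathcal{F}}$ be the number of users that have an
undecided option. Such a user has no option with $y_e=1$, so \eqref{eq:Assign}
gives $\sum_{e\in\mathcal{F}}y_e=K_{\mathcal{F}}$. The homogeneous system
\eqref{eq:Free} has $|\mathcal{F}|$ unknowns and at most
$K_{\math,F}+\sum_l q_l$ non-trivial equations. Its only solution is zero, so
\begin{equation} \label{eq:Count}
0<\sum_{l=1}^L Z_l=|\mathcal{F}|-K_{\mathcal{F}}\leq\sum_{l=1}^L q_l .
\end{equation}
It follows that some BS has a guard. If $Z_l>q_l$ held at every BS with
$q_l\geq1$, then summing over these BSs would contradict \eqref{eq:Count}. The
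BS required in line~\ref{Line:Pick} therefore exists.

\emph{Delete.} The vector $\mathbf{y}$ does not change. A redundant guard is
respected by every $\mathbf{u}$, so (P3) is preserved. Removing an entry from a
vector in $\mathcal{D}_q$ with $q\geq2$ leaves a vector in $\mathcal{D}_{q-1}$,
so (P2) is preserved.

\emph{Merge.} The vector $\mathbf{y}$ does not change. No guard at the chosen BS
is redundant, so each of them satisfies
\begin{equation}
1\leq\delta<h_l(\mathbf{b})\leq Z_l\leq q_l .
\end{equation}
Hence, $q_l\geq2$ and there are two guards to merge. Lemma~\ref{Lemma:Merge}
preserves (P3) and Lemma~\ref{Lemma:Region} preserves (P2).

\emph{Termination.} Each move shrinks $\mathcal{F}$, and each other iteration
reduces the number of guards, which is initially $Ld$. After at most
$|\mathcal{E}|+Ld$ iterations, we have $\mathcal{F}=\emptyset$ and $\mathbf{y}$
is integral. It respects all remaining guards, since their sums are empty and
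their allowances are positive. The claimed properties of the output follow from
(P1) and from (P3) with $\mathbf{u}=\mathbf{y}$.

\emph{Bit complexity.} A merge creates no new coefficient values. All the
systems \eqref{eq:Free} can therefore be scaled to have integer entries whose
length is bounded by a fixed polynomial in the input size. By Cramer's rule,
$\mathbf{v}$ can be chosen as an integer vector of polynomial length. The step
has the form $y_e/|v_e|$ or $(1-y_e)/|v_e|$ for some $e$. Multiplying a common
denominator of $\mathbf{y}$ by this $|v_e|$ gives a common denominator of
$\mathbf{y}'$, so its length grows only additively over at most $|\mathcal{E}|$
moves. Finally, each allowance is a sum of entries of $\pmb{\Delta}$ minus an
integer that is at most $d^2$. All numbers thus have polynomial length.

\subsection{Proof of Theorem~\ref{Theorem:Two}} \label{App:Two}

The conditions \eqref{eq:TwoRegion} describe $\mathcal{D}_2$, so they are
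sufficient by Theorem~\ref{Theorem:Round}. The constructions in this and the
following appendices contain a \emph{root user}. It has one option at each of $N$
distinct BSs, with demand $1$ on every resource and fraction $1/N$.

If $\Delta_r<1$ for some $r$, the root user alone is a counterexample for large
$N$, because its serving BS is overloaded by $1-1/N$. By symmetry, it remains to
treat $1\leq\Delta_1\leq\Delta_2$ with $\Delta_1+\Delta_2<3$.

\emph{Parameters.} Let $\epsilon=(3-\Delta_1-\Delta_2)/4>0$ and choose an
integer $N\geq1/\epsilon$. For $t\geq1$ and $r=1,2$, define
\begin{align}
s_t &= 1-2\epsilon+2^{t-1}(2\epsilon-1/N), \\
p_{t,r} &= s_t+1-\Delta_r-\epsilon. \label{eq:p}
\end{align}
Direct substitution gives
\begin{equation} \label{eq:Recursion}
s_1=1-\frac1N, \quad p_{t,1}+p_{t,2}=2s_t-1+2\epsilon=s_{t+1}.
\end{equation}
The sequence $s_t$ increases without bound and $1-\epsilon\leq s_1<\Delta_1$.
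Let $n$ be the last index with $s_n\leq\Delta_1$. For $t\leq n$, we have
$p_{t,r}\leq1-\epsilon$. Since $\Delta_r\leq\Delta_2\leq2-4\epsilon$, we also
have $p_{t,r}\geq2-2\epsilon-\Delta_2\geq2\epsilon$. Hence, $0<p_{t,r}<1$ for
$t\leq n$.

\emph{Network.} Take $N$ disjoint chains, each with BSs at positions
$1,\ldots,n+1$. The options of the root user are at the first BSs of the chains.
Each chain also has its own user $(t,r)$, for $t=1,\ldots,n$ and $r=1,2$, with
two options:
\begin{itemize}
\item It can \emph{stay} at position $t$, with demand vector $\mathbf{e}_r$ and
fraction $p_{t,r}$.
\item It can \emph{advance} to position $t+1$, with demand vector $(1,1)$ and
fraction $1-p_{t,r}$.
\end{itemize}
The network is single-mode, its demands are binary, and $m_{l,r}=1$ for all
$l,r$.

\emph{Infeasibility.} Suppose that an integral association satisfies
\eqref{eq:Target}, and consider the chain that serves the root user. The
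\emph{incoming} options of position $1$ consist of the root option. Those of
position $t+1$ are the advancing options of users $(t,1)$ and $(t,2)$. By
\eqref{eq:Recursion}, if all incoming options of position $t$ are selected, then
they exceed their fractional load by exactly $s_t$ on both resources.

We show by induction that they are selected at every position. This holds at
position $1$. Suppose that it holds at position $t\leq n$. Apart from the
incoming options, only the staying option of user $(t,r)$ uses resource $r$ of
that BS. If it were selected, then \eqref{eq:p} would give the overload
\begin{equation}
s_t+1-p_{t,r}=\Delta_r+\epsilon>\Delta_r .
\end{equation}
Both users must therefore advance, which completes the induction. Position $n+1$
has only incoming options, so its first resource is overloaded by
$s_{n+1}>\Delta_1$. This is a contradiction.

\subsection{Proof of Proposition~\ref{Prop:Corner}} \label{App:Corner}

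Choose an integer $N>2^j$ such that $j-2^j/N>\Delta_j$, and let
$\eta_i=2^{i-1}/N$. Take $N$ BSs and a root user, whose fractions equal
$\eta_1$. Each BS also has its own users $r=1,\ldots,j-1$, with two modes each.
The first mode of user $r$ has demand vector $\mathbf{e}_r$ and fraction
$1-\eta_{r+1}$. The second has demand vector
$\mathbf{e}_{r+1}+\cdots+\mathbf{e}_d$ and fraction $\eta_{r+1}$. Again,
$m_{l,r}=1$ for all $l,r$.

Suppose that \eqref{eq:Target} holds and consider the BS that serves the root
user. Assume that its users $1,\ldots,r-1$ are in their second mode, where
$r<j$. Users with an index above $r$ do not use resource $r$. If user $r$ were
in its first mode, then resource $r$ would be overloaded by
\begin{equation}
\sum_{i=1}^{r}(1-\eta_i)+\eta_{r+1}=r+\frac1N>\Delta_r .
\end{equation}
By induction, all $j-1$ users are in their second mode. Resource $j$ is then
overloaded by $\sum_{i=1}^j(1-\eta_i)>j-2^j/N>\Delta_j$, which is a
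contradiction.

\subsection{Proof of Theorem~\ref{Theorem:MinMax}} \label{App:MinMax}

\emph{Algorithm.} For each value $\theta\in\{\pi_e:e\in\mathcal{E}\}$, let
$\tau(\theta)$ be the minimum of $\max_{l,r}\Lambda_{l,r}(\mathbf{x})/C_{l,r}$
over the fractional associations that use only options with $\pi_e\leq\theta$.
We set $\tau(\theta)=\infty$ if there are none. Each $\tau(\theta)$ is the value
of a linear program, and
\begin{equation}
T^\star=\min_\theta\max\{\theta,\tau(\theta)\}.
\end{equation}
We thus obtain $T^\star$ and a solution $\mathbf{x}$ to \eqref{eq:Relax} at that
level in polynomial time. It satisfies
$\Lambda_{l,r}(\mathbf{x})\leq T^\star C_{l,r}$ and
$m_{l,r}\leq T^\star C_{l,r}$. Theorem~\ref{Theorem:Round} with
$\pmb{\Delta}=\frac{d+1}{2}\mathbf{1}$ gives relative loads of at most
$\frac{d+3}{2}T^\star$.

For the lower bounds, let $d=2$, let all capacities equal $1$, and let $N\geq3$.
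A \emph{fixed} user has only one option.

\emph{Gap with modes.} Take $N$ BSs and a root user. Each BS has a fixed user
with demand $1/2-1/N$ on both resources. It also has a user with the two modes
$(1,0)$ and $(0,1)$, each with fraction $1/2$. All fractional loads equal $1$ and
no demand exceeds $1$, so $T^\star\leq1$. In any integral association, the BS
that serves the root user has load $5/2-1/N$ on one of its resources. Letting
$N\to\infty$ shows that the gap is at least $5/2$.

\emph{Single-mode gap.} Take $N$ pairs that consist of a primary and a secondary
BS, and place the options of the root user at the primary BSs. Each primary BS
has a fixed user with demand $1/3-1/N$ on both resources, and each secondary BS
has one with demand $1/3$ on both resources. Each pair also has two users
$r=1,2$. User $r$ has demand vector $\mathbf{e}_r$ and fraction $2/3$ at the
primary BS, and demand vector $(1,1)$ and fraction $1/3$ at the secondary BS.
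All fractional loads equal $1$ and no demand exceeds $1$, so $T^\star\leq1$.

Consider the pair that serves the root user in an integral association. If one
of its two users is at the primary BS, then that BS has load $7/3-1/N$ on some
resource. Otherwise, the secondary BS has load $7/3$. Letting $N\to\infty$
completes the proof.

\begin{thebibliography}{99}

\bibitem{Ye2013}
Q.~Ye, B.~Rong, Y.~Chen, M.~Al-Shalash, C.~Caramanis, and J.~G. Andrews, ``User
association for load balancing in heterogeneous cellular networks,'' \emph{IEEE
Trans. Wireless Commun.}, vol.~12, no.~6, 2013.

\bibitem{Bejerano2007}
Y.~Bejerano, S.-J. Han, and L.~Li, ``Fairness and load balancing in wireless
LANs using association control,'' \emph{IEEE/ACM Trans. Netw.}, vol.~15, no.~3,
2007.

\bibitem{Gavish1991}
B.~Gavish and H.~Pirkul, ``Algorithms for the multi-resource generalized
assignment problem,'' \emph{Management Science}, vol.~37, no.~6, 1991.

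\bibitem{Chekuri2004}
C.~Chekuri and S.~Khanna, ``On multidimensional packing problems,'' \emph{SIAM
J. Comput.}, vol.~33, no.~4, 2004.

\bibitem{Lenstra1990}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos, ``Approximation algorithms for
scheduling unrelated parallel machines,'' \emph{Math. Program.}, vol.~46, 1990.

\bibitem{Shmoys1993}
D.~B. Shmoys and \'E.~Tardos, ``An approximation algorithm for the generalized
assignment problem,'' \emph{Math. Program.}, vol.~62, 1993.

\bibitem{Beck1981}
J.~Beck and T.~Fiala, ``\,`Integer-making' theorems,'' \emph{Discrete Appl.
Math.}, vol.~3, no.~1, 1981.

\bibitem{Karp1987}
R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani, and
V.~V. Vazirani, ``Global wire routing in two-dimensional arrays,''
\emph{Algorithmica}, vol.~2, 1987.

\bibitem{Lau2011}
L.~C. Lau, R.~Ravi, and M.~Singh, \emph{Iterative Methods in Combinatorial
Optimization}. Cambridge University Press, 2011.

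\bibitem{Azar2005}
Y.~Azar and A.~Epstein, ``Convex programming for scheduling unrelated parallel
machines,'' in \emph{Proc. ACM STOC}, 2005.

\bibitem{Harris2019}
D.~G. Harris and A.~Srinivasan, ``The Moser--Tardos framework with partial
resampling,'' \emph{J. ACM}, vol.~66, no.~5, 2019.

\bibitem{Golz2025}
P.~G\"olz and H.~Yaghoubizade, ``Fair division among couples and small groups,''
preprint, 2025.

\bibitem{Sandeep2021}
S.~Sandeep, ``Almost optimal inapproximability of multidimensional packing
problems,'' in \emph{Proc. IEEE FOCS}, 2021.

\bibitem{Banaszczyk1998}
W.~Banaszczyk, ``Balancing vectors and Gaussian measures of $n$-dimensional
convex bodies,'' \emph{Random Struct. Algorithms}, vol.~12, no.~4, 1998.

\bibitem{Bansal2025}
N.~Bansal and H.~Jiang, ``Decoupling via affine spectral-independence:
Beck--Fiala and Koml\'os bounds beyond Banaszczyk,'' preprint, 2025.

\bibitem{Bonifaci2012}
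V.~Bonifaci and A.~Wiese, ``Scheduling unrelated machines of few different
types,'' arXiv:1205.0974, 2012.

\bibitem{Saha2018}
B.~Saha and A.~Srinivasan, ``A new approximation technique for
resource-allocation problems,'' \emph{Random Struct. Algorithms}, vol.~52,
no.~4, 2018.

\bibitem{Kiraly2012}
T.~Kir\'aly, L.~C. Lau, and M.~Singh, ``Degree bounded matroids and submodular
flows,'' \emph{Combinatorica}, vol.~32, no.~6, 2012.

\end{thebibliography}

\end{document}
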